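\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Potential-independent bounds on the $\Upsilon(1S)\to B_cD_s$ decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The branching ratio of the $\Upsilon(1S)\to B_cD_s$ weak decay is bounded from both sides without a model for the wave functions. We use factorization and work at leading order in the heavy quark velocity, with one-loop matching of the current. The results are as follows. (1) For every flavor-independent potential between the Coulomb and oscillator forms, measured meson masses confine the form factor at the physical recoil to $0.42\le A_0\le0.65$. This gives $1.2\times10^{-11}\le{\cal B}r\le2.9\times10^{-11}$, at least 13 times below the perturbative QCD prediction. (2) Any attractive potential gives ${\cal B}r<1.1\times10^{-10}$. (3) The up-quark loop, left out of the earlier calculation, leads to a direct $CP$ asymmetry estimated at $(3\pm2)\times10^{-4}$.
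\end{abstract}
\maketitle

\section{Introduction}

The $\Upsilon(1S)$ meson lies below the open-bottom threshold and has a width of only 54 keV \cite{pdg}. About one in $10^8$ of these mesons therefore decays weakly \cite{sanchis}. The $\Upsilon(1S)\to B_cD_s$ mode is favored by both color and Cabibbo-Kobayashi-Maskawa (CKM) factors. There are two reasons to revisit it.

On the experimental side, a single $B_c$ meson is a clean sign of a weak $\Upsilon(1S)$ decay. With the perturbative QCD (pQCD) approach, Sun {\em et al.} \cite{source} obtained a branching ratio of $3.78\times10^{-10}$ and a direct $CP$ asymmetry of $4.79\times10^{-5}$, and suggested a search at the LHC. To plan such a search, or to interpret a signal, one must know how large the standard model rate can be.

On the theoretical side, the existing predictions span a factor of more than forty. A second pQCD analysis gives $5.42\times10^{-10}$ \cite{pqcd2}. Heavy quark symmetry estimates and the Bauer-Stech-Wirbel (BSW) model give $7.6\times10^{-11}$ \cite{sharma} and $4.7\times10^{-11}$ \cite{dhir}. The form factor of the recent covariant light-front calculation \cite{clfqm} corresponds to $1.2\times10^{-11}$ with our inputs. The $\Upsilon(1S)\to B_c$ transition has also been treated with oscillator wave functions \cite{qcdf}, the Bethe-Salpeter equation \cite{bs} and the covariant confined quark model \cite{ccqm}. Each of these works adopts a particular wave function or interaction, and the effect of that choice is not controlled.

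In this paper we replace that choice by inequalities. Sum rule bounds on form factors are known for heavy-light mesons \cite{boyd}. For quarkonium, Bertlmann and Martin \cite{bm} bounded the radius of one state by a level spacing, and Baumgartner, Grosse and Martin \cite{bgm} related the shape of a wave function to that of the potential. We build on these methods. Our problem involves two different reduced masses and a recoil as large as the internal momenta. The main new step compares the $B_c$ ground state with the $P$-wave state of bottomonium. It shows that for $m_b\ge3m_c$ the $\chi_b$--$\Upsilon$ splitting limits the transition radius from below as well as from above. To our knowledge, no two-sided bound on this decay has been given before.

Section II sets up the amplitude and states the bounds. Section III contains the numerical results and comments, and Section IV is a summary. The bounds are proved in the Appendix.

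\section{Theoretical framework}

\subsection{The effective Hamiltonian}

With $\lambda_q=V_{qb}V_{qs}^*$, the effective Hamiltonian is \cite{bbl}
\begin{equation}
{\cal H}_{\rm eff}=\frac{G_F}{\sqrt2}\sum_{q=u,c}\lambda_q\Big\{C_1Q_1^q+C_2Q_2^q+\sum_{j=3}^{6}C_jQ_j\Big\}+{\rm H.c.}
\end{equation}
Here $Q_1^q=(\bar qb)_{V-A}(\bar sq)_{V-A}$, $Q_2^q$ is its color-crossed partner, and $Q_{3,\dots,6}$ are the QCD penguin operators. Electroweak and magnetic penguins are neglected. The operators $Q^u_{1,2}$ contribute only through a loop and were not included in Ref.~\cite{source}.

\subsection{Hadronic matrix elements}

We factorize the matrix elements into the decay constant $f_{D_s}$ and an $\Upsilon(1S)\to B_c$ form factor. This step is exact for $N_c\to\infty$ and has been tested in $B\to D^{(*)}D_s^{(*)}$ decays \cite{luo}. For $N_c=3$ it is an assumption.

Let the labels $1,2,3$ refer to $\Upsilon(1S)$, $B_c$, $D_s$, and let $\epsilon$ be the $\Upsilon(1S)$ polarization vector. Only the form factor $A_0$ enters. Up to a phase, the axial Ward identity gives
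\begin{equation}
2m_1(\epsilon\cdot p_3)A_0(m_3^2)=\langle B_c|(\bar m_b+\bar m_c)\,\bar c\gamma_5b|\Upsilon\rangle ,
\label{ward}
\end{equation}
where $\bar m_q$ are $\overline{\rm MS}$ masses.

At the scale $\sqrt{m_bm_c}$, the zero-recoil matching factor of $\bar c\gamma_5b$ is $1+2\alpha_s/3\pi$ \cite{blpr}. We convert to pole masses with $\bar m(\mu)=m\{1-(\alpha_s/\pi)[4/3+\ln(\mu^2/m^2)]\}$. Between Pauli spinors, the operator in Eq.~(\ref{ward}) then becomes, up to a sign,
\begin{equation}
C\,\frac{m_b+m_c}{2}\,\vec\sigma\cdot\Big(\frac{\vec p_c}{m_c}-\frac{\vec p_b}{m_b}\Big),\qquad
C=1+\frac{\alpha_s}{\pi}\Big[\frac{m_b-m_c}{m_b+m_c}\ln\frac{m_b}{m_c}-\frac23\Big].
\label{nr}
\end{equation}
The omitted terms are of relative order $\alpha_s^2$ and $v^2$, where $v$ stands for both the internal and the recoil velocities.

\subsection{Kinematic variables}

In the $\Upsilon(1S)$ rest frame the $B_c$ momentum is
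\begin{equation}
p=|\vec p_2|=\frac{\sqrt{[m_1^2-(m_2+m_3)^2][m_1^2-(m_2-m_3)^2]}}{2m_1}.
\end{equation}
We define
\begin{equation}
\mu_1=\frac{m_b}{2},\qquad\mu_2=\frac{m_bm_c}{m_b+m_c},\qquad\rho=\frac{\mu_1}{\mu_2},\qquad\vec k=\frac{m_b}{m_b+m_c}\,\vec p_2 .
\end{equation}
The spectator keeps its momentum. Hence the relative momentum changes from $\vec l$ to $\vec l+\vec k$, and
\begin{equation}
\frac{\vec p_c}{m_c}-\frac{\vec p_b}{m_b}=\frac{\vec l+\vec k}{\mu_2}-\frac{\vec l}{\mu_1}.
\label{vel}
\end{equation}

\subsection{Wave functions}

At leading order in $v$, the two mesons are the ground states $\psi_i(r)>0$ of $H_i=-\nabla^2/2\mu_i+V(r)$, with the same potential \cite{pnrqcd}. We assume only that $V$ is smooth for $r>0$ and obeys
\begin{equation}
V'>0,\qquad(r^2V')'\ge0,\qquad(V'/r)'\le0 .
\label{class}
\end{equation}
The first and third conditions follow from the monotonicity and concavity of the QCD static potential \cite{bachas}. The second says that the effective coupling $r^2V'$ does not decrease with distance, as asymptotic freedom suggests. The class contains the Cornell and logarithmic potentials, and every attractive power law from $-1/r$ to $r^2$.

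Three combinations of spin-averaged masses will be needed:
\begin{gather}
\Delta=M_{b\bar b}(1P)-M_{b\bar b}(1S),\qquad\Delta'=M_{b\bar b}(2S)-M_{b\bar b}(1S),\nonumber\\
\Delta''=2M_{c\bar b}(1S)-M_{b\bar b}(1S)-M_{c\bar c}(1S).
\end{gather}

The matrix element of Eq.~(\ref{nr}) is an overlap integral, as in the spin symmetry analyses of Refs.~\cite{jlms,sanchis}. Let $\kappa_i(r)=-\psi_i'/\psi_i$. Fourier transformation gives
\begin{equation}
\int\!\frac{d^3l}{(2\pi)^3}\,\tilde\psi_2(\vec l+\vec k)\,\big\{\vec l,\ \vec l+\vec k\big\}\,\tilde\psi_1(\vec l)
=\hat k\int\!d^3r\,\psi_1\psi_2\,\big\{-\kappa_1,\ \kappa_2\big\}\,j_1(kr),
\end{equation}
where $j_n$ are spherical Bessel functions. The triplet-to-singlet matrix element of $\vec\sigma$ is $\vec\epsilon$, and relativistic normalization supplies a factor $\sqrt{4m_1m_2}$. Equations (\ref{ward}), (\ref{nr}) and (\ref{vel}) then yield
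\begin{equation}
A_0=C\sqrt{\frac{m_2}{m_1}}\;I,\qquad I=\int d^3r\,\psi_1\psi_2\,(\kappa_1+\rho\kappa_2)\,\frac{j_1(kr)}{k}.
\label{overlap}
\end{equation}

\subsection{Decay amplitudes}

Up to a phase, the amplitude of $\Upsilon(1S)\to B_c^+D_s^-$ is
\begin{equation}
{\cal A}=\sqrt2\,G_Ff_{D_s}m_1(\epsilon\cdot p_3)\,A_0(m_3^2)\,\big[\lambda_c\,a_{\rm eff}+\lambda_uP^u\big],
\label{amp}
\end{equation}
with
\begin{equation}
a_{\rm eff}=a_1+P^c,\qquad P^q=a_4^q-r_\chi a_6^q,\qquad r_\chi=\frac{2m_3^2}{(\bar m_c+\bar m_s)(\bar m_b+\bar m_c)}.
\end{equation}
At tree level $a_1=C_1+C_2/3$, $a_4^q=C_4+C_3/3$ and $a_6^q=C_6+C_5/3$.

All dependence on the wave functions is contained in $I$. For any increasing potential,
\begin{equation}
|I|\le(1+\rho)/2 .
\label{crude}
\end{equation}
Our main result is a much stronger, two-sided statement. {\em If $V$ obeys Eq.~(\ref{class}) and $m_b\ge3m_c$, then at every recoil $k$}
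\begin{equation}
N_-\big[(1+d_+)S_--\tau(\sqrt\rho-1-d_+)\big]\ \le\ I\ \le\ N_+\big[\sqrt\rho\,S_++\tau(\sqrt\rho-1-d_+)\big].
\label{main}
\end{equation}
The lower bound applies when its bracket is positive and $\Delta''\le\Delta'$. The building blocks are
\begin{gather}
d_-=\frac{\sqrt\rho-1}{\sqrt\rho+1},\qquad d_+=\frac{\rho-1}{\rho+1},\qquad y=\frac{k^2}{\mu_1\Delta},\\
N_-=\sqrt{1-\Delta''/\Delta'},\qquad N_+=\big(1+\tfrac32d_-^2\big)^{-1/2},\\
X_-=\tfrac32(1+d_-)\,y,\qquad X_+=\tfrac32\big(1+d_++\tfrac54d_+^2\big)\,y,\\
S_-=\frac{8-y\,[1+\frac32d_+^2+2\tau(d_+-d_-)]}{8+y\,(1+d_+)^2},\qquad S_+=\Big(1+\frac{X_-}{12}\Big)^{-2}+\zeta .
\end{gather}
The two small terms $\tau$ and $\zeta$ allow for the oscillation of the Bessel functions:
\begin{equation}
\tau=0.0047X_+,\qquad\zeta=0.021\,\frac{X_+}{12}\,(t^3+5t^2+12t+12)\,e^{-t},\qquad t=5.763\sqrt{12/X_+}.
\label{small}
\end{equation}

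\section{Numerical results and discussion}

Dropping the tiny $\lambda_u$ term, the branching ratio for one charge state is
\begin{equation}
{\cal B}r(\Upsilon(1S)\to B_cD_s)=\frac{G_F^2|\lambda_c|^2|a_{\rm eff}|^2f_{D_s}^2\,p^3}{12\pi\,\Gamma_\Upsilon}\,A_0^2 .
\label{br}
\end{equation}
We use the following inputs.

(1) Meson data \cite{pdg}: $m_1=9.4604$, $m_2=6.2745$, $m_3=1.9684$ and $f_{D_s}=0.2499$ GeV, and $\Gamma_\Upsilon=54.02$ keV. These give $p=2.067$ GeV.

(2) Level spacings \cite{pdg}: $\Delta=455$ MeV and $\Delta'=572$ MeV. We take the $B_c^*$--$B_c$ splitting to be at most 65 MeV, so that $\Delta''\le133$ MeV. A recent lattice value of the splitting is 59 MeV \cite{lattice}.

(3) Quark masses: $m_b=4.9$ GeV and $m_c=1.5$ GeV, typical of fits to the spectra \cite{eq}. With $\alpha_s(\sqrt{m_bm_c})=0.26$, one has $C=0.997$.

(4) Weak parameters: $|\lambda_c|=0.0407$ and ${\rm Im}(\lambda_u/\lambda_c)=-0.0188$ \cite{pdg}. At the scale $\bar m_b$, $C_{1,\dots,6}=1.081$, $-0.190$, $0.014$, $-0.036$, $0.009$, $-0.042$ \cite{bbns}, and $\bar m_{b,c,s}=4.18$, $0.914$, $0.078$ GeV. Hence $r_\chi=1.53$ and $a_{\rm eff}=1.05$.

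Equation (\ref{br}) becomes ${\cal B}r=6.73\times10^{-11}A_0^2$. The recoil-independent quantities are
\[
\rho=2.133,\quad d_-=0.187,\quad d_+=0.362,\quad N_-=0.876,\quad N_+=0.975,\quad C\sqrt{m_2/m_1}=0.812 .
\]
The remaining ones are listed in Table~\ref{tab}.

\begin{table}[h]
\caption{Building blocks of Eq.~(\ref{main}) and the resulting limits on $I$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccccccc}
 & $k$ (GeV) & $y$ & $X_-$ & $X_+$ & $\tau$ & $\zeta$ & $S_-$ & $S_+$ & $I$\\ \hline
$B_cD_s$ & 1.583 & 2.247 & 4.00 & 5.14 & 0.024 & 0.0016 & 0.435 & 0.564 & 0.517--0.805\\
$B_c\pi$ & 2.026 & 3.684 & 6.56 & 8.43 & 0.040 & 0.0100 & 0.239 & 0.428 & 0.281--0.613
\end{tabular}
\end{ruledtabular}
\end{table}

Rounded to two digits, the results are
\begin{gather}
0.42\le A_0(m_{D_s}^2)\le0.65,\label{resA}\\
1.2\times10^{-11}\le{\cal B}r(\Upsilon(1S)\to B_cD_s)\le2.9\times10^{-11}.\label{resB}
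\end{gather}
Several remarks follow.

(1) The pQCD values \cite{source,pqcd2} exceed the upper limit by factors of 13 and 19. They would require $A_0=2.4$ and $2.8$. Even Eq.~(\ref{crude}), which uses no level spacing and no condition on the shape of $V$, gives $A_0<1.28$ and
\begin{equation}
{\cal B}r(\Upsilon(1S)\to B_cD_s)<1.1\times10^{-10}.
\end{equation}
The sample of $10^{12}$ mesons considered in Ref.~\cite{source} would contain 12 to 29 decays per charge state, before any reconstruction losses, rather than a few hundred.

(2) Two potentials can be solved exactly:
\begin{align}
I_{\rm Coulomb}&=(1+d_+)(1-d_+^2)^{3/2}\big[1+\tfrac{3}{32}(1+d_+)^2y\big]^{-2},\label{coul}\\
I_{\rm oscillator}&=\sqrt\rho\,(1-d_-^2)^{3/4}\,e^{-(1+d_-)y/4}.
\end{align}
Tuned to the measured $\Delta$, but not to $\Delta'$ or $\Delta''$, they give $A_0=0.46$ and $0.59$. Each limit in Eq.~(\ref{resA}) is thus about 10\% from a value that occurs in the class. We do not claim that the limits are optimal.

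Equation (\ref{coul}) also suggests why a hard-scattering calculation overshoots. Its recoil factor is $(1+k^2/\gamma^2)^{-2}$ with $\gamma^2=6.4$ GeV$^2$. One-gluon exchange between quarks at rest in their mesons gives the asymptotic term $\gamma^4/k^4$. At the physical $k^2=2.5$ GeV$^2$, this term is about 13 times too large.

(3) The same bounds apply to $\Upsilon(1S)\to B_c\pi$. With $f_\pi=130.2$ MeV and $|a_1|=1.07$ \cite{hkl}, they give
\begin{equation}
0.23\le A_0(m_\pi^2)\le0.50,\qquad2\times10^{-12}\le{\cal B}r(\Upsilon(1S)\to B_c\pi)\le1.0\times10^{-11}.
\end{equation}
The value $A_0(0)=0.81$ of Ref.~\cite{qcdf} lies well outside this range. The BSW value $0.46$ \cite{dhir} and the light-front value $0.39$ \cite{clfqm} lie inside it. At $m_{D_s}^2$ the light-front parametrization gives $0.41$, at the lower edge of Eq.~(\ref{resA}).

(4) The form factor cancels in the direct $CP$ asymmetry. With the definition of Ref.~\cite{source}, Eq.~(\ref{amp}) gives
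\begin{equation}
{\cal A}_{\rm CP}=\frac{\Gamma(B_c^+D_s^-)-\Gamma(B_c^-D_s^+)}{\Gamma(B_c^+D_s^-)+\Gamma(B_c^-D_s^+)}\simeq-2\,{\rm Im}\frac{\lambda_u}{\lambda_c}\;{\rm Im}\frac{P^u}{a_{\rm eff}} .
\end{equation}
The leading strong phase comes from the quark loop in $b\to sg^*\to sc\bar c$, the mechanism of Bander, Silverman and Soni \cite{bss}. For a massless quark, the loop function $G$ of Ref.~\cite{bbns} has ${\rm Im}\,G=2\pi/3$ at every timelike gluon momentum, so no wave function is needed. It enters $a_4^u$ and $a_6^u$ alike, with the factor $-C_F\alpha_s/(4\pi N_c)$, where $C_F=4/3$. Therefore
\begin{equation}
{\rm Im}\,P^u=\frac{2\alpha_s}{27}\,(r_\chi-1)\big[C_1+C_3+(3+\theta)(C_4+C_6)\big],
\end{equation}
where $0\le\theta\le1$ is the threshold factor of the charm loop. The bracket equals $0.82\pm0.04$. The phase of $a_{\rm eff}$ multiplies ${\rm Re}\,P^u\simeq0.03$ and is neglected. With $\alpha_s=0.224$ we obtain
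\begin{equation}
{\cal A}_{\rm CP}\simeq(3\pm2)\times10^{-4}.
\end{equation}
The error corresponds to $1.1<r_\chi<2.0$, from varying the scale by a factor of two. The central value is about five times that of Ref.~\cite{source} and is still too small to observe. Unlike Eq.~(\ref{main}), this is an estimate and not a bound.

(5) Equation (\ref{main}) is exact in the nonrelativistic theory, and Eq.~(\ref{resB}) covers the whole dependence on the potential. Changing $m_b$ and $m_c$ by $\pm0.1$ GeV preserves $m_b\ge3m_c$ and moves the limits on $A_0$ by less than 5\%.

We have not calculated the ${\cal O}(v^2)$ corrections or the nonfactorizable terms. If they are assigned 20\% and 10\% of the amplitude, the range widens to about $(0.7\text{--}4)\times10^{-11}$. To reach the result of Ref.~\cite{source}, they would have to multiply the amplitude by at least 3.6.

\section{Summary}

We have derived closed-form upper and lower bounds on the $\Upsilon(1S)\to B_c$ form factor $A_0$ at nonzero recoil. They hold for every potential between the Coulomb and oscillator forms and require only quark and meson masses. In the factorization approximation and at leading order in $v$, they restrict ${\cal B}r(\Upsilon(1S)\to B_cD_s)$ to $(1.2\text{--}2.9)\times10^{-11}$. Earlier predictions spanned a factor of more than forty, and those above $10^{-10}$ cannot be recovered by any choice of potential in this class. The direct $CP$ asymmetry is estimated to be a few times $10^{-4}$.

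\appendix
\section{Derivation of the bounds}

Under Eq.~(\ref{class}), $V$ is at most Coulomb-singular at the origin and the bound states decay at least exponentially. The boundary terms dropped below vanish for this reason.

\subsection{Comparison of wave functions}

Let $\psi$ and $\phi$ be positive radial functions with $\psi''+n\psi'/r=U_\psi\psi$ and $\phi''+n\phi'/r=U_\phi\phi$. Then
\begin{equation}
W\equiv r^n\psi\phi\,(\kappa_\psi-\kappa_\phi),\qquad W'=r^n\psi\phi\,(U_\phi-U_\psi),\qquad W(0)=W(\infty)=0 .
\label{wr}
\end{equation}
If $U_\phi-U_\psi$ is nonincreasing, $W$ first rises and then falls, so $\kappa_\psi\ge\kappa_\phi$. If it is nondecreasing, $\kappa_\psi\le\kappa_\phi$. We take $n=2$ unless stated otherwise.

\subsection{Shape of a ground state}

Consider a ground state with mass $\mu$ and energy $E$, and put $D=\kappa'+2\kappa/r$. The Schr\"odinger equation reads
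\begin{equation}
U_\psi=\kappa^2-D=2\mu(V-E).
\label{ric}
\end{equation}
We show that
\begin{equation}
\kappa\ge0,\qquad\kappa'\ge0,\qquad(\kappa/r)'\le0,\qquad D'\le0,\qquad(\kappa/r)'\ge-\mu V' .
\label{shape}
\end{equation}
The first three properties are of the type found in Ref.~\cite{bgm}.

(a) The choice $\phi=1$ in Eq.~(\ref{wr}) gives $\kappa\ge0$.

(b) Suppose $\kappa(r_1)>\beta>\kappa(r_2)$ with $r_1<r_2$, and take $\phi=e^{-\beta r}$. Then $W(r_1)>0>W(r_2)$, so $W'$ takes the signs $+,-,+$ in this order. But $r(U_\phi-U_\psi)$ equals $-2\mu rV$ plus a linear function, and is concave by Eq.~(\ref{class}). This is a contradiction, so $\kappa'\ge0$.

(c) Suppose $\kappa(r_1)/r_1<\beta<\kappa(r_2)/r_2$ with $r_1<r_2$, and take $\phi=e^{-\beta r^2/2}$. Now $W'$ takes the signs $-,+,-$, while $U_\phi-U_\psi$ is convex in $r^2$. Hence $(\kappa/r)'\le0$.

(d) Differentiating Eq.~(\ref{ric}) gives
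\begin{equation}
D'=\kappa''+2(\kappa/r)'=2\kappa\kappa'-2\mu V'.
\label{ric1}
\end{equation}
Divide by $r$, differentiate again and eliminate $\kappa''$:
\begin{equation}
(\psi^2D'/r)'=2\psi^2\big[(\kappa/r)'(\kappa'-2\kappa/r)-\mu(V'/r)'\big].
\end{equation}
The right side is nonnegative by (a), (c) and Eq.~(\ref{class}). Since $\psi^2D'/r$ vanishes at infinity, $D'\le0$.

(e) Put $h=\kappa-r\kappa'=-r^2(\kappa/r)'$ and $F=\mu r^2V'$. Equation (\ref{ric1}) becomes $(r^2h)'=2r(F-r^2\kappa\kappa')\le2rF$. Because $F$ is nondecreasing, integration from the origin gives $h\le F$. This is the last inequality of Eq.~(\ref{shape}).

\subsection{The transition density}

Apply Eq.~(\ref{wr}) to $\psi=\psi_1$ and $\phi=\psi_2^s$, for which $U_\phi=s^2\kappa_2^2-sD_2$. By Eq.~(\ref{ric}), $U_\psi=\rho(\kappa_2^2-D_2)+{\rm const}$. Thus
\begin{equation}
U_\phi-U_\psi=(s^2-\rho)\kappa_2^2+(\rho-s)D_2+{\rm const}.
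\end{equation}
This is nonincreasing for $s=\sqrt\rho$ and nondecreasing for $s=\rho$. Therefore $\sqrt\rho\,\kappa_2\le\kappa_1\le\rho\kappa_2$. With $w=\kappa_1+\kappa_2$, we obtain at every $r$
\begin{equation}
d\equiv\frac{\kappa_1-\kappa_2}{w}\in[d_-,d_+],\qquad R\equiv\frac{\kappa_1+\rho\kappa_2}{w}\in[1+d_+,\sqrt\rho\,].
\label{dR}
\end{equation}

Define $N=\int d^3r\,\psi_1\psi_2$ and $\langle f\rangle=N^{-1}\int d^3r\,\psi_1\psi_2f$. Put $x=kr$, $S=\langle j_0(x)\rangle$ and $X=\langle x^2\rangle$. Then
\begin{equation}
I=N\langle Rw\,j_1(x)\rangle/k .
\label{IR}
\end{equation}
Integration by parts gives $\langle wf\rangle=\langle f'+2f/r\rangle$. Together with $w'\le w/r$, this yields
\begin{equation}
\langle rw\rangle=3,\quad\langle r^3w\rangle=5\langle r^2\rangle,\quad\langle wj_1\rangle=kS,\quad\langle r^2w^2\rangle=\langle4rw+r^2w'\rangle\le15 .
\label{mom}
\end{equation}

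Equation (\ref{crude}) needs only that $V$ increases. For $s=1$, $U_\phi-U_\psi=-2(\mu_1-\mu_2)V+{\rm const}$, so $\kappa_1\ge\kappa_2\ge0$ and $0<R\le(1+\rho)/2$. The bound then follows from $|j_1(x)|\le x/3$, $\langle rw\rangle=3$ and $N\le1$.

\subsection{Limits on $N$}

The charmonium Hamiltonian is $H_{c\bar c}=2H_2-H_1$, the identity behind the mass inequality $\Delta''\ge0$ \cite{bm,nussinov}. Therefore
\begin{equation}
\Delta''=\langle\psi_2|H_1-E_1|\psi_2\rangle+\langle\psi_2|H_{c\bar c}-E_{c\bar c}|\psi_2\rangle\ge\Delta'(1-N^2).
\end{equation}
In the last step, which is Eckart's \cite{eckart}, $\psi_2$ is expanded in $S$-wave eigenstates of $H_1$. Hence $N\ge N_-$.

Next let $\chi=(\frac32-r\kappa_1)\psi_1$. Equation (\ref{mom}) also holds for the density $\psi_1^2$, with $w$ replaced by $2\kappa_1$. It shows that $\chi$ is orthogonal to $\psi_1$ and that $\|\chi\|^2\le\frac{15}4-\frac94=\frac32$. On the other hand, $\langle\psi_2|\chi\rangle=-\frac12N\langle rwd\rangle\le-\frac32Nd_-$. The Schwarz inequality gives $\frac94N^2d_-^2\le\frac32(1-N^2)$, that is, $N\le N_+$.

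\subsection{Lower limit on $X$}

Write the $1P$ state of $H_1$ as $z\,g(r)$ with $g>0$. For $n=4$,
\begin{equation}
U_g=2\mu_1(V-E_1-\Delta),\qquad U_{\psi_i}=2\mu_i(V-E_i)-2\kappa_i/r .
\end{equation}
The last inequality of Eq.~(\ref{shape}) gives
\begin{equation}
(U_{\psi_2}-U_g)'=-2(\mu_1-\mu_2)V'-2(\kappa_2/r)'\le-2(\mu_1-2\mu_2)V' .
\end{equation}
The right side is nonpositive precisely when $m_b\ge3m_c$. Then $\kappa_g\ge\kappa_2$, so $g/\psi_2$ is nonincreasing.

Now integrate Eq.~(\ref{wr}) for the pair $g,\psi_1$ over all $r$:
\begin{equation}
\big\langle r^2\,(g/\psi_2)\,(\kappa_1/r-\mu_1\Delta)\big\rangle=0 .
\end{equation}
Both $g/\psi_2$ and $\kappa_1/r$ are nonincreasing, so their covariance with the weight $r^2\psi_1\psi_2$ is nonnegative. Hence $\langle r^2(\kappa_1/r-\mu_1\Delta)\rangle\le0$, or
\begin{equation}
\mu_1\Delta\,\langle r^2\rangle\ge\langle r\kappa_1\rangle=\tfrac12\langle rw(1+d)\rangle\ge\tfrac32(1+d_-).
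\end{equation}
This is $X\ge X_-$.

\subsection{Upper limit on $X$ and lower limit on $S$}

On odd-parity states $H_1-E_1\ge\Delta$. For any function $\varphi$, the expectation value of $H_1-E_1$ in the state $\varphi\psi_1$ is $\int d^3r\,\psi_1^2|\nabla\varphi|^2/2\mu_1$. Choose $\varphi=f(z)\sqrt{\psi_2/\psi_1}$ with $f$ odd. Then
\begin{equation}
2\mu_1\Delta\,\langle f^2\rangle\le\Big\langle f'^2+ff'\,\frac zr\,wd+\frac14f^2w^2d^2\Big\rangle .
\label{gap}
\end{equation}
For $f=z$, Eqs.~(\ref{dR}) and (\ref{mom}) give $\frac23\mu_1\Delta\langle r^2\rangle\le1+d_++\frac54d_+^2$. This is $X\le X_+$.

The kernel $j_1$ changes sign, so pointwise limits cannot be inserted directly. However, the minimum of $3j_1(x)/x^3$, reached near $x=5.45$, exceeds $-0.0028$. Thus $K=3j_1(x)/x+0.0028x^2$ is positive. Write
\[
\frac{wj_1}{k}=\frac{rw}{3}\,K-0.0028\,\frac{rw}{3}\,x^2 .
\]
By Eq.~(\ref{mom}), the average of the subtracted term is $0.0028\cdot\frac53X\le\tau$. Treating the two terms separately, we find for any function with $u_-\le u(r)\le u_+$
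\begin{equation}
u_-S-\tau(u_+-u_-)\le\langle uwj_1\rangle/k\le u_+S+\tau(u_+-u_-).
\label{ker}
\end{equation}

Now take $f=\sin(kz/2)$ in Eq.~(\ref{gap}). After the angular average,
\begin{equation}
\mu_1\Delta(1-S)\le\frac{k^2}{8}(1+S)+\frac k4\langle wd\,j_1\rangle+\frac18\langle w^2d^2(1-j_0)\rangle .
\label{fin}
\end{equation}
The second term is bounded by Eq.~(\ref{ker}) with $u=d$. For the third, use $d\le d_+$, integrate by parts, and apply $w'\le w/r$ and $0\le1-j_0\le x^2/6$:
\begin{equation}
\langle w^2(1-j_0)\rangle=\langle(w'+2w/r)(1-j_0)\rangle+k^2S\le k^2\big(\tfrac32+S\big).
\end{equation}
Equation (\ref{fin}) becomes
\begin{equation}
8(1-S)\le y\big[1+\tfrac32d_+^2+2\tau(d_+-d_-)+(1+d_+)^2S\big],
\end{equation}
which is $S\ge S_-$.

\subsection{Upper limit on $S$}

We use the crossing argument of Karlin and Novikoff \cite{karlin}. Let $P=\psi_1\psi_2/N$, and let $P_0\propto e^{-\gamma r}$ be the normalized density with the same $\langle r^2\rangle$. Since $w$ is nondecreasing, $\ln(P/P_0)$ is concave. Unless $P=P_0$, the difference $P-P_0$ is therefore nonnegative on an interval $[r_1,r_2]$ and nonpositive outside it.

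Let $\Phi$ be a convex function of $x^2$, and let $L$ be the linear function of $x^2$ that agrees with it at $r_1$ and $r_2$. Then $(P-P_0)(\Phi-L)\le0$ everywhere, and $L$ has the same average in both densities. Hence $\langle\Phi\rangle\le\langle\Phi\rangle_0$.

As a function of $x^2$, $j_0$ has slope $-j_1/2x$ and second derivative $j_2/4x^2$. It is convex up to the first zero $x_2=5.763$ of $j_2$. Beyond $x_2$ its slope stays between $-0.006$ and the value $0.0144$ taken at $x_2$. Let $\Phi=j_0$ for $x\le x_2$, continued along the tangent for $x>x_2$. Then $\Phi$ is convex and
\begin{equation}
j_0\le\Phi\le j_0+0.021\max(x^2-x_2^2,0).
\end{equation}
The averages with $P_0$ are elementary. With $t=x_2\sqrt{12/X}$, they give
\begin{equation}
S\le\Big(1+\frac X{12}\Big)^{-2}+0.021\,\frac X{12}\,(t^3+5t^2+12t+12)\,e^{-t}.
\end{equation}
The first term decreases with $X$ and the second increases. Using $X\ge X_-$ in the first and $X\le X_+$ in the second gives $S\le S_+$.

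Finally, apply Eq.~(\ref{ker}) with $u=R$ to Eq.~(\ref{IR}), and insert $N_-\le N\le N_+$ and $S_-\le S\le S_+$. This proves Eq.~(\ref{main}).

\end{document}
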